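# Classical algorithms for the matrix entries of Young's orthogonal form

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A quantum computer can estimate any matrix entry of an irreducible representation of the symmetric group $S_n$, in Young's orthogonal form, in polynomial time. In 2008 Jordan proposed an explicit class of these entries as classically intractable. We disprove his hypothesis by computing all of them exactly in deterministic polynomial time. More generally, if a permutation carries at most $w$ points to the right across any cut, then its entries can be computed in time $n^{O(w+1)}$ and estimated to within $\varepsilon$ in time $(w+1)!\,\mathrm{poly}(n,1/\varepsilon)$. For arbitrary permutations we estimate entries in polynomial time when the Durfee square of the diagram is bounded, and in time $2^{O(n)}\mathrm{poly}(1/\varepsilon)$ for every diagram. We also recognize entries of absolute value very close to $1$ in polynomial time, with no restriction on the input.

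## 0. INTRODUCTION

This paper shows that large families of entries of Young's matrices, including the family that was put forward as the source of a quantum speedup, can be found efficiently by a classical computer. The reader may like to look first at Example (3.3). It treats a single transposition in a few lines and contains the germ of sections 2 and 3.

*The problem*

Problem 1 of Jordan [Jo] is the following. One is given a partition $\lambda$ of $n$, standard tableaux $S,T$ of shape $\lambda$, a permutation $\pi\in S_n$ and $\varepsilon>0$. One must find the $(S,T)$ entry of $\pi$ in Young's orthogonal form to within $\varepsilon$. Jordan solved this in quantum polynomial time and asked whether it is BQP-hard.

Most entries are exponentially small, so Jordan looked for instances that are large enough to be worth estimating and are not obviously easy. His Hypothesis 1 proposes, as a class possibly not solvable in classical polynomial time, the diagonal entries of those $\pi$ such that

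- $\pi$ moves $O(1)$ points,
- the largest point moved is $\Omega(n)$, and
- $\pi$ has Coxeter length $\Omega(n)$.

The transposition $(1,n)$ is his example.

Theorem (3.4) and Corollary (3.6) refute this hypothesis. They apply to all diagrams and to off-diagonal entries as well. They give polynomial time estimates even when $O(\log n/\log\log n)$ points are moved. Theorems (4.4), (5.1) and (5.2) place no condition on $\pi$.

We do not obtain a polynomial time algorithm for all instances of Problem 1, and that question remains open. Remark (5.4) says what is left.

*History*

The matrices are due to Young [Y], and the commuting elements which are diagonal in his basis to Jucys [Ju] and Murphy [Mu]. Jordan observed that his problem is easy when $\pi$ lies in a fixed $S_k$ or has logarithmic length, and that normalized characters can be estimated classically.

The closest earlier work is that of Havlíček and Strelchuk [HS]. They solved Problem 1 classically for the representations that occur on qubits, that is, for diagrams with at most two rows. Section 4 extends their method. The same two-row case is familiar in quantum chemistry, where entries of transpositions are evaluated as products of local factors [Sh].

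Several other ingredients are borrowed. The estimator in Lemma (1.7) is a form of the method of Van den Nest [VdN], which [HS] also use. Sampling by measuring one register at a time is standard for matrix product states. The signed words of section 4 come from Berele and Regev [BR]. Studying a large amplitude through a parent Hamiltonian, as in section 5, is an idea used for shallow circuits in [BGL].

The new point is that a permutation of small width is a quotient of two permutations for which every column of the matrix can be both sampled and evaluated, however many rows the diagram has.

## 1. WHAT HAS TO BE COMPUTED?

*Young's orthogonal form*

The content $\mathrm{ct}(x)$ of a box $x$ is its column number minus its row number. All tableaux are standard. We write $T(k)$ for the box of $T$ containing $k$, and $T_{\le k}$ for the subtableau containing $1,\dots,k$. Permutations are composed from right to left, and $s_i=(i,i+1)$.

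The irreducible module $V^\lambda$ has an orthonormal basis $v_T$, indexed by the tableaux of shape $\lambda$, on which
$$s_iv_T=\frac1d\,v_T+\sqrt{1-\frac1{d^2}}\;v_{s_iT},\qquad d=\mathrm{ct}\,T(i+1)-\mathrm{ct}\,T(i).\tag{1.1}$$
If $d=\pm1$, the two boxes are adjacent and the second term is absent. Otherwise $|d|\ge2$, one box is strictly southwest of the other, and $s_iT$ is standard. Our object is
$$K(\pi;S,T)=\langle v_S,\pi v_T\rangle .$$

The span of those $v_R$ for which $R$ agrees with a given $T$ on all entries greater than $k$ is an absolutely irreducible $S_k$-module. Let $Q_k^x$ be the orthogonal projection onto the span of the $v_R$ with $R(k)=x$. By (1.1),
$$Q_k^x\,s_i=s_i\,Q_k^x\qquad\text{whenever }k\notin\{i,i+1\}.\tag{1.2}$$

The Jucys–Murphy elements $X_k=\sum_{j<k}(j,k)$ satisfy
$$X_kv_T=\mathrm{ct}\,T(k)\;v_T,\tag{1.3}$$
and a tableau is determined by its sequence of contents. See [Ra, §3, Proposition 3.9] for these two facts.

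*Rational arithmetic*

If a box $y$ can be added to a diagram $\mu$, put
$$\gamma(\mu,y)=\prod_x\frac{\mathrm{ct}(y)-\mathrm{ct}(x)+1}{\mathrm{ct}(y)-\mathrm{ct}(x)-1},$$
where $x$ runs over the boxes of $\mu$ strictly southwest of $y$. For any tableau $T$ define
$$\gamma_T=\prod_k\gamma\big(\mathrm{shape}(T_{\le k-1}),T(k)\big),\qquad u_T=\gamma_T^{1/2}v_T .\tag{1.4}$$

Suppose that $s_iT$ is standard. Only the pair of boxes $T(i),T(i+1)$ contributes differently to $\gamma_T$ and $\gamma_{s_iT}$. For either sign of $d$ this gives $\gamma_{s_iT}=\gamma_T(d-1)/(d+1)$. Hence (1.1) becomes Young's seminormal form, in the normalization of [Ra, Theorem 3.12]:
$$s_iu_T=\frac1d\,u_T+\Big(1+\frac1d\Big)u_{s_iT},\qquad\langle u_T,u_T\rangle=\gamma_T.\tag{1.5}$$
Here $u_{s_iT}=0$ if $s_iT$ is not standard.

*Remark 1.6.* Every vector used below is obtained from some $u_T$ by coordinate projections and at most $n^2$ generators. The matrices in (1.5) become integral on multiplication by $n!$, so the coordinates of these vectors have a common denominator and $\mathrm{poly}(n)$ bits. The products of the $\gamma(\mu,y)^{\pm1}$ that we use also have a common denominator with $\mathrm{poly}(n)$ bits. Thus each arithmetic operation takes polynomial time. Random choices with rational probabilities can be made exactly from fair bits in expected polynomial time. Running times of randomized algorithms are expected times.

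*Estimating an inner product*

**Lemma 1.7.** *Let $a,b$ be real unit vectors indexed by a finite set. Suppose that one can draw an index $\omega$ with probability $a(\omega)^2$, and can compute $b(\omega)/a(\omega)$ to within $\varepsilon/2$. Then $O(\varepsilon^{-2}\log(2/\delta))$ draws determine $\langle a,b\rangle$ to within $\varepsilon$, with probability at least $1-\delta$.*

*Proof.* The random variable $b(\omega)/a(\omega)$ has mean $\langle a,b\rangle$ and second moment at most $1$. By Chebyshev's inequality, the average of $\lceil16/\varepsilon^2\rceil$ independent copies is within $\varepsilon/2$ of the mean with probability at least $3/4$. Take the median of $O(\log(2/\delta))$ such averages. ∎

## 2. PERMUTATIONS OF SMALL LAG

Say that $g\in S_n$ has *lag at most $w$* if $g(i)\ge i-w$ for all $i$. Points may move arbitrarily far to the right. For $0\le j\le n$ put $j^+=\min(j+w,n)$.

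**Lemma 2.1.** *If $g$ has lag at most $w$, then $g=h_n\cdots h_2h_1$, where $h_j=s_js_{j+1}\cdots s_{p_j-1}$ and $j\le p_j\le j^+$. The factors can be found in polynomial time.*

*Proof.* Suppose that $g$ has lag at most $w$ and fixes $1,\dots,j-1$. Put $p_j=g^{-1}(j)$, so that $j\le p_j\le j^+$. The cycle $h_j$ sends $p_j$ to $j$ and increases each of $j,\dots,p_j-1$ by one. Therefore $g'=gh_j^{-1}$ fixes $1,\dots,j$.

If $j<i\le p_j$, then $g'(i)>j\ge i-w$. If $i>p_j$, then $g'(i)=g(i)$. So $g'$ has lag at most $w$, and we continue with $g'$. ∎

*Windows*

Fix such a $g$, and a tableau $T$ of shape $\lambda$. A *window at $j$* is a sequence of boxes $A=(A_{j+1},\dots,A_{j^+})$ which can be removed from the shape of $T_{\le j^+}$, last box first, leaving a Young diagram at every stage. Let $\mu(A)$ be the diagram that remains. It has $j$ boxes.

For a tableau $U$ of shape $\mu(A)$, let $[U,A]$ be the tableau of shape $\lambda$ which begins with $U$, has $i$ in $A_i$ for $j<i\le j^+$, and agrees with $T$ beyond $j^+$. There are at most $n^w$ windows at $j$. At most $w!$ of them have a given $\mu(A)$, since $\mu(A)$ determines the set of boxes in $A$.

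The element $h_j$ only involves the entries $j,\dots,j^+$, and the coefficients in (1.5) depend only on the two boxes concerned. Hence, for a window $A$ at $j-1$,
$$Q_j^x\,h_j\,u_{[U,A]}=\sum_{A'}t_j(A;x,A')\,u_{[U+x,\,A']},\tag{2.2}$$
where $A'$ runs over windows at $j$, and $U+x$ is $U$ with $j$ placed in $x$. The numbers $t_j(A;x,A')$ do not depend on $U$.

For a tableau $U$ with $j$ boxes, define
$$\varphi(U)=Q_j^{U(j)}h_j\cdots Q_1^{U(1)}h_1\,u_T=\sum_{A}\alpha(U,A)\,u_{[U,A]}.\tag{2.3}$$
The expansion follows from (2.2) by induction, and has at most $w!$ terms. By (1.2), $Q_j^x$ commutes with $h_k$ for $k>j$. So, if $U$ has $n$ boxes, $\varphi(U)$ is the projection of $gu_T$ onto the line of $u_U$.

**Proposition 2.4.** *Let $g$ have lag at most $w$. In time $(w+1)!\,\mathrm{poly}(n)$ one can*

(a) *compute the coefficient of a given $u_U$ in $gu_T$, and*

(b) *draw a tableau $U$ with probability $\langle v_U,gv_T\rangle^2$.*

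*Proof.* (a) Compute $\varphi(U_{\le j})$ for $j=1,\dots,n$. At step $j$ we apply at most $w$ generators. Every tableau that occurs agrees with $U$ below $j$ and with $T$ above $j^+$. So at most $(w+1)!$ coordinates are needed.

(b) Suppose that the first $j-1$ boxes have been chosen and form $U$. Since $h_j$ is orthogonal and $\sum_xQ_j^x=1$,
$$\sum_x\|\varphi(U+x)\|^2=\|\varphi(U)\|^2 .$$
Choose the next box $x$ with probability $\|\varphi(U+x)\|^2/\|\varphi(U)\|^2$. These numbers are available from the computation in (a) and the norms in (1.5). The probabilities telescope, and a complete tableau $U$ is drawn with probability $\|\varphi(U)\|^2/\gamma_T=\langle v_U,gv_T\rangle^2$. ∎

## 3. PERMUTATIONS OF SMALL WIDTH

*The width*

For $\pi\in S_n$ define
$$w_m(\pi)=\#\{i\le m:\pi(i)>m\},\qquad w(\pi)=\max_{0\le m\le n}w_m(\pi).$$
As many points cross a cut to the left as cross it to the right. Consequently
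$$w(\pi)\le\tfrac12\,\#\{i:\pi(i)\ne i\}.\tag{3.1}$$
The width can be far smaller than this bound. The cycle $(1,2,\dots,n)$ has width $1$.

**Lemma 3.2.** *One can write $\pi=f^{-1}g$, in polynomial time, with $f$ and $g$ both of lag at most $w(\pi)$.*

*Proof.* Put $m(i)=\max(i,\pi(i))$. Sort the points by increasing $m(i)$, breaking ties arbitrarily, and let $g(i)$ be the rank of $i$. Exactly $m-w_m(\pi)$ points satisfy $m(i)\le m$. Taking $m=m(i)-1$ gives
$$g(i)\ge m(i)-w(\pi).$$
Thus $g(i)\ge i-w(\pi)$. Also $f=g\pi^{-1}$ satisfies $f(\pi(i))=g(i)\ge\pi(i)-w(\pi)$. ∎

*Example 3.3.* Let $a<b$, and write $(a,b)=g^{-1}s_{b-1}g$ with $g=s_{b-2}\cdots s_a$. Begin by holding the box $x=T(a)$. For $k=a+1,\dots,b-1$ in turn, replace the held box by $T(k)$ with probability $(\mathrm{ct}\,T(k)-\mathrm{ct}\,x)^{-2}$.

By (1.1), these histories index the terms of $gv_T$, and their probabilities are the squared coefficients. Different histories give different subtableaux on $1,\dots,b-2$, and $s_{b-1}$ preserves those subtableaux. Hence
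$$K\big((a,b);T,T\big)=\mathbb E\left[\frac1{\mathrm{ct}\,T(b)-\mathrm{ct}\,x}\right],$$
where $x$ is the box held at the end. The law of the held box can be updated in $O(n)$ operations at each step. So Jordan's example $(1,n)$ takes $O(n^2)$ arithmetic operations.

*The algorithms*

**Theorem 3.4.** *Let $\lambda$ be any partition of $n$, let $S,T$ be tableaux of shape $\lambda$, and let $\pi$ have width $w$.*

(a) *The rational number $\sqrt{\gamma_S\gamma_T}\,K(\pi;S,T)$ can be computed exactly by a deterministic algorithm in time $n^{O(w+1)}$.*

(b) *A randomized algorithm finds $K(\pi;S,T)$ to within $\varepsilon$, with probability at least $1-\delta$, in time $(w+1)!\,\mathrm{poly}(n,1/\varepsilon,\log(1/\delta))$.*

*Proof.* Take $\pi=f^{-1}g$ as in Lemma (3.2). Then $K(\pi;S,T)=\langle fv_S,gv_T\rangle$.

(a) Let $\alpha$ and $t_j$ be the coefficients (2.3) and (2.2) for the pair $(g,T)$. Let $\beta$ and $t'_j$ be those for $(f,S)$. If $A$ and $B$ are windows at $j$, for $T$ and $S$ respectively, with $\mu(A)=\mu(B)$, put
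$$M_j(A,B)=\sum_U\gamma_U\,\alpha(U,A)\,\beta(U,B).$$
The sum is over all tableaux $U$ of shape $\mu(A)$. For $j=0$ there is one pair of windows with nonzero value, namely the initial boxes of $T$ and of $S$, and its value is $1$.

By (1.4), $\gamma_{U+x}=\gamma_U\,\gamma(\mathrm{shape}(U),x)$. Combining this with (2.2) gives
$$M_j(A',B')=\sum_{A,B,x}\gamma(\mu(A),x)\;t_j(A;x,A')\;t'_j(B;x,B')\;M_{j-1}(A,B).\tag{3.5}$$
The individual tableaux $U$ no longer appear. There are at most $n^{2w}$ pairs of windows at each stage, and each coefficient can be computed in time $(w+1)!\,\mathrm{poly}(n)$. So the recursion takes time $n^{O(w+1)}$.

At $j=n$ the windows are empty, and
$$M_n=\langle gu_T,fu_S\rangle=\sqrt{\gamma_S\gamma_T}\,K(\pi;S,T).$$

(b) Apply Lemma (1.7) with $a(U)=\langle v_U,gv_T\rangle$ and $b(U)=\langle v_U,fv_S\rangle$. Proposition (2.4)(b) supplies the samples. Proposition (2.4)(a) supplies the ratio, because
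$$\frac{b(U)}{a(U)}=\sqrt{\frac{\gamma_T}{\gamma_S}}\cdot\frac{\text{coefficient of }u_U\text{ in }fu_S}{\text{coefficient of }u_U\text{ in }gu_T}.\qquad∎$$

**Corollary 3.6.** *Hypothesis 1 of [Jo] is false. If $\pi$ moves $O(1)$ points, then every entry of $\pi$, in every irreducible representation, can be computed exactly in deterministic polynomial time. If $\pi$ moves $O(\log n/\log\log n)$ points, then every entry can be estimated in randomized time $\mathrm{poly}(n,1/\varepsilon)$.*

*Proof.* Use (3.1) and Theorem (3.4). In the second case $(w+1)!=n^{O(1)}$. ∎

## 4. DIAGRAMS WITH A SMALL DURFEE SQUARE

Now let $\pi$ be arbitrary. Let $D$ be the side of the largest square contained in $\lambda$, and put
$$N=\binom{n+8D^2}{n}.$$
Since $D^2\le n$, we have $N\le\min\big((n+1)^{8D^2},\,2^{9n}\big)$.

Divide $\lambda$ into $2D$ *lanes*, some possibly empty: the first $D$ rows, and the parts of the first $D$ columns which lie below row $D$. A subdiagram of $\lambda$ meets each lane in an initial segment. It is therefore determined by $2D$ integers.

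*Storing symmetric vectors*

Partition $\{1,\dots,k\}$ into at most $2D+2$ intervals, called blocks, and declare each block even or odd. Call $z=\sum z_Ru_R$ *symmetric* for these blocks if the following conditions hold:

- all tableaux in its support agree with one fixed tableau on the entries greater than $k$;
- $s_iz=z$ when $i,i+1$ lie in one even block;
- $s_iz=-z$ when $i,i+1$ lie in one odd block.

**Lemma 4.1.** *A symmetric vector can be stored as a list of at most $N$ of its coordinates. Any coordinate, and the squared norm, can be computed from the list in time $N^{O(1)}$.*

*Proof.* Call two tableaux equivalent if each block occupies the same set of boxes in both. A class is determined by the number of boxes that each block has in each lane. These are at most $2D(2D+2)\le8D^2$ nonnegative integers with sum at most $n$. So there are at most $N$ classes, and they can be listed in time $N^{O(1)}$. Store $z_{R_0}$ for the tableau $R_0$ in each class that fills every block in row reading order.

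By (1.5),
$$(s_iz)_R=\frac1d\,z_R+\Big(1-\frac1d\Big)z_{s_iR},\qquad d=\mathrm{ct}\,R(i+1)-\mathrm{ct}\,R(i).\tag{4.2}$$
When $s_iR$ is standard and $i,i+1$ lie in one block, it follows that
$$z_{s_iR}=z_R\quad\text{(even block)},\qquad\gamma_{s_iR}\,z_{s_iR}=-\gamma_R\,z_R\quad\text{(odd block)}.$$
Sorting each block by adjacent exchanges takes $R$ to $R_0$ through at most $n^2$ standard tableaux. This recovers $z_R$.

For a block $B$, let $\gamma_R^B$ be the product of the factors in (1.4) with index in $B$. Within a class, it depends only on the filling of $B$, and different blocks can be filled independently. The relations just obtained show that $\sum_R\gamma_Rz_R^2$, taken over a class, is $z_{R_0}^2$ times the fixed factors of (1.4) with index greater than $k$, times
$$\prod_{B\text{ even}}\Big(\sum\gamma_R^B\Big)\prod_{B\text{ odd}}\Big((\gamma_{R_0}^B)^2\sum\frac1{\gamma_R^B}\Big).$$
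Each inner sum runs over the standard fillings of the skew shape occupied by $B$. It is a sum over paths of subdiagrams of $\lambda$, with a weight $\gamma(\mu,y)^{\pm1}$ on each step. There are at most $N$ subdiagrams, so a recursion over them computes it. ∎

*A frame indexed by words*

Let $T_0$ be the tableau that fills the lanes consecutively. Its lanes give $2D$ blocks, of sizes $\nu_1,\dots,\nu_{2D}$. Declare the row blocks even and the column blocks odd. By (1.5), $u_{T_0}$ is symmetric for these blocks.

Let $x$ be a word of length $k$ in the letters $1,\dots,2D$. Divide $\{1,\dots,k\}$ into consecutive blocks whose sizes are the multiplicities of the letters, with parities as above. Let $\sigma_x\in S_k$ map the $j$th block increasingly onto the positions of the letter $j$.

If $z$ is symmetric for these blocks and $\tau\in S_k$, then
$$\tau\sigma_xz=\pm\,\sigma_{\tau x}z .$$
The sign is computable in polynomial time, since $\sigma_{\tau x}^{-1}\tau\sigma_x$ preserves the blocks.

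Let $V$ be the irreducible $S_k$-module containing $z$ that was described in section 1. Let $x$ run over the $C$ words with the given multiplicities. The operator $\sum_x\langle\,\cdot\,,\sigma_xz\rangle\,\sigma_xz$ commutes with $S_k$. By Schur's lemma and a comparison of traces,
$$\sum_x\langle v,\sigma_xz\rangle\langle\sigma_xz,v'\rangle=\frac{C\,\|z\|^2}{\dim V}\,\langle v,v'\rangle\qquad(v,v'\in V).\tag{4.3}$$

**Theorem 4.4.** *For every $\lambda,S,T,\pi$, a randomized algorithm finds $K(\pi;S,T)$ to within $\varepsilon$, with probability at least $1-\delta$, in time $\mathrm{poly}(N,1/\varepsilon,\log(1/\delta))$. The time is polynomial when $D$ is bounded, and is $2^{O(n)}\mathrm{poly}(1/\varepsilon,\log(1/\delta))$ in all cases.*

*Proof.* For words $x$ with multiplicities $\nu$, put $e_x=\sigma_xu_{T_0}$. By (4.3), there is a constant $\kappa>0$ such that
$$a(x)=\kappa\langle e_x,v_T\rangle\qquad\text{and}\qquad b(x)=\kappa\langle\pi e_x,v_S\rangle=\pm\kappa\langle e_{\pi x},v_S\rangle$$
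are unit vectors with $\langle a,b\rangle=K(\pi;S,T)$. By Lemma (1.7), it is enough to evaluate $\langle e_x,v_T\rangle$ for arbitrary $x$ and $T$, and to sample from $a(x)^2$.

*Step 1. Evaluation.* For the prefix $x_1\cdots x_k$, let $p$ be the last point of the block belonging to the letter $x_k$. Put $c_k=s_{k-1}\cdots s_p$. Then $\sigma_{x_1\cdots x_k}=\sigma_{x_1\cdots x_{k-1}}c_k$. Define
$$z_n=u_{T_0},\qquad z_{k-1}=Q_k^{T(k)}c_kz_k .$$
By (1.2),
$$\langle e_x,v_T\rangle=\langle\sigma_{x_1\cdots x_k}z_k,v_T\rangle\qquad(0\le k\le n).\tag{4.5}$$

The vector $z_k$ depends only on the suffix $x_{k+1}\cdots x_n$, and we claim that it is symmetric for the blocks of $x_1\cdots x_k$. Assume this for $k$, and apply $c_k$ one generator at a time. When the moving point has reached position $t$, make $\{t\}$ a block by itself. The other points retain their old blocks, except that one block may be cut in two by $t$. The current vector is symmetric for these intervals, and there are at most $2D+2$ of them. At $t=k$, applying $Q_k^{T(k)}$ gives the claim for $k-1$, by (1.2).

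Each stored coordinate of the next vector is given by (4.2) in terms of at most two coordinates of the current one. By Lemma (4.1), the whole computation takes time $N^{O(1)}$. Equation (4.5) with $k=0$ gives the value.

*Step 2. Sampling.* Choose the letters from right to left. Suppose that $x_{k+1},\dots,x_n$ have been chosen, and that $\nu'_j$ copies of the letter $j$ remain. For each $j$ with $\nu'_j>0$, compute the vector $z_{k-1}^{(j)}$ that results from taking $x_k=j$.

By (4.5) and (4.3), the sum of $a(x)^2$ over all completions with $x_k=j$ is proportional to
$$\nu'_j\,\|z_{k-1}^{(j)}\|^2,$$
with a factor independent of $j$. Indeed, the number of completions is proportional to $\nu'_j$, and the irreducible $S_{k-1}$-module is determined by $T$. Lemma (4.1) computes these weights. Choosing $x_k$ in proportion to them produces the required distribution. ∎

## 5. ARBITRARY PERMUTATIONS AND ARBITRARY DIAGRAMS

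A conjugate of a Jucys–Murphy element is a sum of transpositions, however complicated the conjugating permutation may be. Through (1.3), this lets Theorem (3.4) give information about every column of every matrix.

*Moments of a column*

For fixed $\pi$ and $T$, the numbers $K(\pi;R,T)^2$ form a probability distribution on the tableaux $R$. Write $\mathbb E$ for the corresponding expectation.

**Theorem 5.1.** *For every $\lambda,\pi,T$, every $r\ge1$ and all $k_1,\dots,k_r$, the rational number*
$$\mathbb E\big[\mathrm{ct}\,R(k_1)\cdots\mathrm{ct}\,R(k_r)\big]$$
*can be computed exactly in deterministic time $n^{O(r)}$.*

*Proof.* By (1.3), it equals $\langle v_T,\pi^{-1}X_{k_1}\cdots X_{k_r}\pi\,v_T\rangle$. The element $\pi^{-1}X_{k_1}\cdots X_{k_r}\pi$ is a sum of at most $n^r$ products of $r$ transpositions. Each product has width at most $r$, by (3.1). Apply Theorem (3.4)(a) to each of them, with $S=T$. ∎

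*Entries close to $\pm1$*

**Theorem 5.2.** *The following can be done in deterministic polynomial time, for every $\lambda$, $\pi$ and $T$.*

(a) *Given $S$, compute a rational number $\eta$ such that, with $K=K(\pi;S,T)$,*
$$1-K^2\le\eta\le n^3(1-K^2).$$
*In particular, one can decide whether $K=\pm1$, and can distinguish $K^2\ge1-1/(4n^3)$ from $K^2\le1/2$.*

(b) *If some $S$ satisfies $K(\pi;S,T)^2\ge1-1/(2n)$, find it.*

*Proof.* The contents of any two boxes of $\lambda$ differ by at most $n-1$.

(a) Take
$$\eta=\mathbb E\sum_{k=1}^n\big(\mathrm{ct}\,R(k)-\mathrm{ct}\,S(k)\big)^2,$$
which is computable by Theorem (5.1) with $r\le2$. The sum vanishes when $R=S$. Otherwise it lies between $1$ and $n^3$, since the contents determine the tableau. The event $R\ne S$ has probability $1-K^2$.

(b) For each $k$,
$$\big|\mathbb E\,\mathrm{ct}\,R(k)-\mathrm{ct}\,S(k)\big|\le\frac{n-1}{2n}<\frac12 .$$
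Rounding the first moments gives the contents of $S$, and hence $S$. ∎

*Remark 5.3.* Jordan's question about BQP-hardness was raised by analogy with the Jones representations of braid groups. At a fixed root of unity for which those representations are universal, the hardness proofs simulate a circuit gate by gate [AA]. Exponentially small error is then available at polynomial cost, so the instances produced can be taken to have entries extremely close to $0$ or to absolute value $1$. By Theorem (5.2)(a), a reduction of this kind cannot exist for Young's orthogonal form unless $\mathrm{BQP}=\mathrm P$. The theorem does not exclude reductions with a weaker promise.

*Remark 5.4.* For a family of instances of Problem 1 to be classically intractable, its Durfee squares must be unbounded and its widths must not be $O(\log n/\log\log n)$. We do not know whether an intractable family exists. Outside the ranges of sections 3 and 4, we also do not know how to find in polynomial time the sign of an entry which Theorem (5.2) has shown to be $\pm1$.
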